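\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}

\title[Multiplicative dependence at torsion points]{Multiplicative dependence at torsion points of elliptic curves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G50}
\keywords{Elliptic curve, torsion point, multiplicative dependence, interpolation determinant}

\begin{document}

\begin{abstract}
In this paper, we give an elementary proof of the theorem of Barroero and Sha on curves in the product of an elliptic curve and a torus. That theorem implies that only finitely many torsion points of an elliptic curve over a number field have multiplicatively dependent coordinates. The proof consists of a compactness argument and an estimate for one determinant. It needs no o-minimality, no functional transcendence, no equidistribution theorem and no bound for the exponents of a relation.
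\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $\Gm$ denote the multiplicative group. Non-zero elements $z_1,\dots,z_n$ of a field are called \emph{multiplicatively dependent} if $z_1^{b_1}\cdots z_n^{b_n}=1$ for some integers $b_1,\dots,b_n$, not all zero. The points of a curve in $\Gm^n$ at which the coordinates become dependent have been studied since the work of Bombieri, Masser and Zannier \cite{BMZ}. There are infinitely many of them, and one looks for additional conditions that leave only finitely many. Ostafe, Sha, Shparlinski and Zannier \cite{OSSZ} considered the condition of being defined over an abelian extension of a given number field. Barroero and Sha \cite{BS} considered the condition of lying above a torsion point of an elliptic curve, and they obtained the finiteness predicted by the Zilber--Pink conjecture.

Their proof adapts an argument of Barroero and Capuano \cite{BC} and follows the Pila--Zannier strategy. Its arithmetic half bounds the order of the torsion point and the exponents $b_j$ in terms of the degree of the point, by theorems of David, of Masser, and of Blanksby and Montgomery. Its geometric half uses the refinement of the Pila--Wilkie theorem due to Habegger and Pila \cite{HP}, together with Ax's theorem.

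The result has since been extended in \cite[Theorem 4.1]{BCMOS}, and then to all curves in semiabelian varieties over $\overline{\Q}$ by Barroero, K\"uhne and Schmidt \cite{BKS}. Both extensions again rely on o-minimal point counting. Far more general cases of the Zilber--Pink conjecture were announced in 2026; see the account in \cite{DO}. Our aim here is to show that the theorem of Barroero and Sha can be proved with textbook tools alone.

\subsection{Main results and methods}

Throughout, $K\subset\C$ is a number field and $E$ is an elliptic curve over $K$. Conjugates and Galois orbits are always taken over $K$. The following is \cite[Theorem 1.1]{BS}, which we prove in full.

\begin{theorem}[Barroero--Sha]\label{main}
Let $n\geq1$ and let $\cC\subset E\times\Gm^n$ be an irreducible curve over $K$. Write $\pi\colon\cC\to E$ and $Z_1,\dots,Z_n\colon\cC\to\Gm$ for the projections. Assume that $\pi(\cC)$ is not a single torsion point and that the functions $Z_1,\dots,Z_n$ are multiplicatively independent. Then the set of $c\in\cC(\C)$ for which $\pi(c)$ is torsion and $Z_1(c),\dots,Z_n(c)$ are multiplicatively dependent is finite.
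\end{theorem}

Taking for $\cC$ the graph of a tuple of rational functions gives the next statement. It applies, for example, to the two coordinates of a Weierstrass model.

\begin{corollary}
Multiplicatively independent functions $f_1,\dots,f_n\in K(E)^*$ take multiplicatively dependent values at only finitely many torsion points of $E$.
\end{corollary}

The idea is to retain only the absolute value of a relation. If $\prod_jZ_j(c)^{b_j}=1$, then the whole Galois orbit of $c$ lies on the real curve
$$
b_1\log|Z_1|+\dots+b_n\log|Z_n|=0 .
$$
This equation can be rescaled, so the size of the $b_j$ plays no role and the curves belong to a compact family. Infinitely many points $c$ would therefore give infinitely many Galois orbits of torsion points inside a set of arbitrarily small area. The following result forbids this. We write $\mu$ for the Haar probability measure on $E(\C)$.

\begin{theorem}\label{area}
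There is a constant $\kappa=\kappa(E,K)>0$ such that $\mu(A)\geq\kappa$ for every compact set $A\subset E(\C)$ that contains the Galois orbits of infinitely many torsion points.
\end{theorem}

As a statement, Theorem \ref{area} is not new. The equidistribution theorem of Szpiro, Ullmo and Zhang \cite{SUZ}, reproved for elliptic curves by Baker and Petsche \cite{BP}, even gives $A=E(\C)$. However, the weak form above is all we need, and it has a short direct proof from the product formula and the Schwarz lemma.

Several ideas come from earlier work. DeMarco and Mavraki \cite{DM} pass from integer relations to a real limit relation and combine this with equidistribution, in order to reprove results of Masser and Zannier and of Barroero and Capuano on elliptic surfaces. This is the closest precedent we know for the argument sketched above. Our proof of Theorem \ref{area} is modelled on Fekete's theorem on complete sets of conjugate algebraic integers \cite{Fekete}, and it estimates an interpolation determinant in the manner of Laurent \cite{Laurent} and of Bombieri and Pila \cite{BoPi}. Polynomials in $\wp(z)$ and $\wp(Nz)$ are a familiar device in transcendence theory (see, e.g., Masser \cite{Masser}), and Baker \cite{Baker} uses a basis of polynomials similar to the one in Lemma \ref{nonzero}.

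In Section \ref{sec:main} we deduce Theorem \ref{main} from Theorem \ref{area}, which is proved independently in Section \ref{sec:area}. We do not discuss the separate effective results of \cite{BS}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

The geometric components of $\cC$ are conjugate, so each of them satisfies the hypotheses. After enlarging $K$, we may thus assume that $\cC$ is geometrically irreducible. If $\pi$ is constant, its value is not torsion and there is nothing to prove. Otherwise we replace $\cC$ by its smooth projective model, which affects only finitely many points. Then $\pi\colon\cC\to E$ is a finite morphism over $K$, and $Z_1,\dots,Z_n\in K(\cC)^*$.

Let $S$ be the finite set of zeros and poles of the $Z_j$, and let $U=\cC(\C)\setminus S$, a connected Riemann surface. Let $\cC_0$ be the set of $c\in U$ for which $\pi(c)$ is torsion and the $Z_j(c)$ are multiplicatively dependent. These points are algebraic, because $\pi$ is finite. Suppose that $\cC_0$ is infinite.

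Choose a basis $\ell_1,\dots,\ell_s$ of the real vector space spanned by the functions $\log|Z_1|,\dots,\log|Z_n|$ on $U$, and put $\ell=(\ell_1,\dots,\ell_s)\colon U\to\R^s$. We use the Euclidean scalar product and norm on $\R^s$.

\begin{lemma}\label{hyperplane}
For each $c\in\cC_0$ there is a unit vector $\beta_c\in\R^s$ such that $\beta_c\cdot\ell(c')=0$ for all conjugates $c'$ of $c$.
\end{lemma}

\begin{proof}
Take $f=Z_1^{b_1}\cdots Z_n^{b_n}$ with $f(c)=1$ and with exponents not all zero. By hypothesis $f$ is not identically $1$, so it is not constant. Hence $\log|f|$ is not identically zero, and $\log|f|=\alpha\cdot\ell$ for some non-zero $\alpha\in\R^s$. Since $f$ is defined over $K$, we have $f(c')=1$ for every conjugate $c'$. We take $\beta_c=\alpha/|\alpha|$.
\end{proof}

The unit sphere is compact. So there is a unit vector $\beta$ such that, for every $\epsilon>0$, infinitely many $c\in\cC_0$ satisfy $|\beta-\beta_c|\leq\epsilon$. For $\epsilon\geq0$ we define
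$$
\Gamma_\epsilon=S\cup\{u\in U:\ |\beta\cdot\ell(u)|\leq\epsilon|\ell(u)|\}.
$$
This set is compact, as its complement in $\cC(\C)$ is open.

If $|\beta-\beta_c|\leq\epsilon$ and $c'$ is a conjugate of $c$, then Lemma \ref{hyperplane} gives
$$
|\beta\cdot\ell(c')|=|(\beta-\beta_c)\cdot\ell(c')|\leq\epsilon|\ell(c')|,
$$
so $c'\in\Gamma_\epsilon$. The map $\pi$ is defined over $K$ and has finite fibers. Therefore, for every $\epsilon>0$, the compact set $\pi(\Gamma_\epsilon)$ contains the Galois orbits of infinitely many torsion points. By Theorem \ref{area}, its measure is at least $\kappa$.

As $\epsilon$ decreases to $0$, the sets $\Gamma_\epsilon$ decrease to $\Gamma_0$. Since the fibers of $\pi$ are finite, the sets $\pi(\Gamma_\epsilon)$ decrease to $\pi(\Gamma_0)$. Hence $\mu(\pi(\Gamma_0))\geq\kappa>0$.

On the other hand, $\beta\cdot\ell$ is a real analytic function on the connected surface $U$. It is not identically zero, because the $\ell_i$ are linearly independent. So its zero set has area zero. The same is then true of $\Gamma_0$ and of its image under the holomorphic map $\pi$. This contradiction proves Theorem \ref{main}. \qed

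\section{Proof of Theorem \ref{area}}\label{sec:area}

Let $x$ be the first coordinate of a Weierstrass model of $E$ over $K$, and let $h$ be the absolute logarithmic Weil height. Besides the product formula and Northcott's theorem, we use three standard facts.

\begin{enumerate}
\item[(a)] There is a constant $B\geq0$ such that $h(x(P))\leq B$ for all non-zero torsion points $P$ \cite[VIII.9.3]{Silverman}.
\item[(b)] For each $N\geq1$ there is a rational function $R\in K(T)$ of degree $N^2$ such that $x(NP)=R(x(P))$ for all $P$ \cite[III.2.3.1 and III.6.2]{Silverman}.
\item[(c)] As a complex Lie group, $E(\C)$ is $\C/\Lambda$ for a lattice $\Lambda$ \cite[VI.5]{Silverman}. We thus also regard $x$ as a meromorphic function on $\C$.
\end{enumerate}

Let $A$ be as in the theorem, and let $P\neq0$ be a torsion point whose Galois orbit lies in $A$. By (a) and Northcott's theorem, we can choose $P$ with $d=[K(x(P)):K]$ as large as we wish. Assume $d>16$, and put $N=\lceil d^{1/4}\rceil$ and $L=N^2$. Then
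\begin{equation}\label{sizes}
d\leq L^2\leq16d,\qquad L<d,\qquad \log d!\leq d\log d\leq Ld .
\end{equation}

Choose conjugates $P_1,\dots,P_d$ of $P$ such that the numbers $x_j=x(P_j)$ are the $d$ distinct conjugates of $x(P)$. Write the function in (b) as $R=R_1/R_2$, with coprime $R_1,R_2\in K[T]$ of degree at most $L$. Since $L<d$, we have $R_2(x_j)\neq0$. So the numbers
$$
y_j=R(x_j)=x(NP_j)
$$
are finite. By (a), all the $x_j$ and $y_j$ have height at most $B$.

We will build a non-zero determinant from these numbers. The product formula shows that it cannot be very small, while the Schwarz lemma shows that it is very small unless the $P_j$ are well spread out.

\begin{lemma}\label{nonzero}
There is a set $I$ of $d$ pairs of integers $(a,b)$, with $0\leq a,b<L$, such that
$$
\Delta=\det\bigl(x_j^a\,y_j^b\bigr)_{(a,b)\in I,\ 1\leq j\leq d}\neq0 .
$$
\end{lemma}

\begin{proof}
The extension $\C(T)/\C(R)$ has degree $\deg R=L$, so $1,T,\dots,T^{L-1}$ are linearly independent over $\C(R)$. Hence the $L^2$ polynomials
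$$
T^aR^bR_2^{L-1}=T^aR_1^bR_2^{L-1-b},\qquad 0\leq a,b<L,
$$
are linearly independent over $\C$. Their degrees are less than $L^2$, so they span all polynomials of degree less than $L^2$. As $d\leq L^2$, Lagrange interpolation shows that the $L^2\times d$ matrix of their values at $x_1,\dots,x_d$ has rank $d$. We divide its $j$-th column by $R_2(x_j)^{L-1}$ and select $d$ independent rows.
\end{proof}

We measure the size of $\Delta$ by
\begin{equation}\label{delta}
\delta=|\Delta|\,\prod_{j=1}^d\bigl(\max\{1,|x_j|\}\max\{1,|y_j|\}\bigr)^{-L}.
\end{equation}

\begin{lemma}\label{lower}
We have $\log\delta\geq-\gamma_1Ld$, where $\gamma_1=(2B+1)[K:\Q]$.
\end{lemma}

\begin{proof}
The field $F=K(x_1,\dots,x_d)$ is Galois over $K$ and contains the $y_j$. For a place $v$ of $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and put $n_v=[F_v:\Q_v]/[F:\Q]$. Define $\delta_v$ by \eqref{delta} with $|\cdot|_v$ in place of $|\cdot|$. The product formula for $\Delta$ gives
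\begin{equation}\label{product}
\sum_vn_v\log\delta_v=-L\sum_{j=1}^d\bigl(h(x_j)+h(y_j)\bigr)\geq-2BLd .
\end{equation}
Expanding the determinant, we see that $\delta_v\leq1$ at the finite places and $\delta_v\leq d!$ at the infinite ones. The weights $n_v$ of the infinite places add up to $1$.

Now consider the places of $F$ above the place of $K$ given by $K\subset\C$. Their total weight $\theta$ is at least $1/[K:\Q]$, and their absolute values are of the form $|\sigma(\cdot)|$ with $\sigma\in\operatorname{Gal}(F/K)$. Such a $\sigma$ permutes the pairs $(x_j,y_j)$, so $\delta_v=\delta$ at all these places. Hence \eqref{product} implies $\theta\log\delta+\log d!\geq-2BLd$, and we conclude by \eqref{sizes}.
\end{proof}

The upper bound requires two constants $\rho$ and $M$, which depend only on $x$ and $\Lambda$. The open sets $\{|x|<2\}$ and $\{|1/x|<2\}$ cover the compact torus $\C/\Lambda$. So there is a $\rho>0$ such that every closed disc of radius $\rho$ in $\C$ maps into one of them. Accordingly, for each $w\in\C$ we can choose $(p_w,q_w)$ to be either $(x,1)$ or $(1,1/x)$, in such a way that on the disc $|z-w|\leq\rho$ both functions are holomorphic and
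\begin{equation}\label{chart}
x=p_w/q_w,\qquad 1\leq\max\{|p_w|,|q_w|\}\leq2 .
\end{equation}
We also fix a closed fundamental parallelogram $\Pi$ of $\Lambda$ and an integer $M\geq\operatorname{diam}(\Pi)/\rho$.

Dividing each side of $\Pi$ into $MN$ equal parts cuts it into $M^2L$ congruent closed \emph{cells} of diameter at most $\rho/N$. Represent each $P_j$ by a point $z_j\in\Pi$, and assign $z_j$ to one cell that contains it. Let $k$ be the number of cells that receive at least one point.

\begin{lemma}\label{upper}
We have
$$
\log\delta\leq3Ld-\frac{\log2}{2}\Bigl(\frac{d^2}{k}-d\Bigr).
$$
\end{lemma}

\begin{proof}
Write $z_j=w_j+\zeta_j$, where $w_j$ is the center of the cell assigned to $z_j$. Then $|\zeta_j|\leq\rho/(2N)$. For $w\in\C$, let $G_w(\zeta)$ be the column vector with entries
$$
\bigl(p_w^a\,q_w^{L-a}\bigr)(w+\zeta)\cdot\bigl(p_{Nw}^b\,q_{Nw}^{L-b}\bigr)(Nw+N\zeta),\qquad(a,b)\in I .
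$$
By \eqref{chart}, for $|\zeta|\leq\rho/N$ these entries are holomorphic and of modulus at most $4^L$. Therefore
$$
\Phi(t)=\det\bigl(G_{w_1}(t\zeta_1),\dots,G_{w_d}(t\zeta_d)\bigr)
$$
is holomorphic for $|t|\leq2$, and there $|\Phi(t)|\leq d!\,4^{Ld}\leq\exp(3Ld)$.

At $t=1$, the $j$-th column is the $j$-th column of $\Delta$ multiplied by $q_{w_j}(z_j)^Lq_{Nw_j}(Nz_j)^L$. By \eqref{chart},
$$
|q_{w_j}(z_j)|\max\{1,|x_j|\}\geq1,\qquad|q_{Nw_j}(Nz_j)|\max\{1,|y_j|\}\geq1 ,
$$
and so $\delta\leq|\Phi(1)|$.

Next we bound from below the order of vanishing $\nu$ of $\Phi$ at $0$. Inserting the Taylor expansions $G_w(\zeta)=\sum_{r\geq0}G_{w,r}\zeta^r$, we get
$$
\Phi(t)=\sum_{r_1,\dots,r_d\geq0}t^{r_1+\dots+r_d}\,\zeta_1^{r_1}\cdots\zeta_d^{r_d}\,\det\bigl(G_{w_1,r_1},\dots,G_{w_d,r_d}\bigr).
$$
If $w_i=w_j$ and $r_i=r_j$ for some $i\neq j$, the last determinant has two equal columns. So, in a non-zero term, the $m$ points assigned to a given cell have distinct exponents $r_j$, whose sum is at least $m(m-1)/2$. If the $k$ cells receive $m_1,\dots,m_k$ points, then $\sum_i m_i=d$ and the Cauchy--Schwarz inequality gives
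$$
\nu\geq\sum_{i=1}^k\frac{m_i(m_i-1)}{2}\geq\frac12\Bigl(\frac{d^2}{k}-d\Bigr).
$$
Finally, the maximum principle for $\Phi(t)/t^\nu$ on $|t|\leq2$ yields $|\Phi(1)|\leq2^{-\nu}\exp(3Ld)$. The lemma follows.
\end{proof}

We now compare Lemmas \ref{lower} and \ref{upper}. Since $2/\log2<3$, we obtain
$$
\frac dk\leq1+3(\gamma_1+3)L\leq\gamma_2L,\qquad\text{where }\gamma_2=3\gamma_1+10 .
$$
By \eqref{sizes}, this gives $k\geq L/(16\gamma_2)$. The cells have disjoint interiors, and the image of each in $E(\C)$ has measure $1/(M^2L)$. So our $k$ cells cover a set of measure at least
$$
\kappa=\frac{1}{16\gamma_2M^2},
$$
a constant that depends neither on $A$ nor on $P$. Each of these cells contains some $z_j$, and $P_j\in A$. Hence the closed $(\rho/N)$-neighborhood of $A$ in $\C/\Lambda$ has measure at least $\kappa$. We can take $d$, and with it $N$, arbitrarily large. As $A$ is compact, these neighborhoods decrease to $A$, and therefore $\mu(A)\geq\kappa$. This proves Theorem \ref{area}. \qed

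\end{document}
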